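\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Two supercongruences of Guo, Liu and Schlosser]
{Elementary proofs of two supercongruences of Guo, Liu and Schlosser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Liu and Schlosser extended a supercongruence of Long and Ramakrishna to a
one-parameter family modulo $p^5$. We derive their extension from Wilson's
theorem and one three-term recurrence, which is checked by telescoping.
Their companion supercongruence modulo $p^4$ is derived from Lagrange
interpolation. Neither proof uses a hypergeometric transformation or roots
of unity.
\end{abstract}

\maketitle

\section{Introduction}
For an integer $k\geqslant0$ write $(a)_k=a(a+1)\cdots(a+k-1)$, and for a prime
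$p$ let $\Gamma_p$ be Morita's $p$-adic Gamma function. Sharpening the
conjecture (D.2) of Van Hamme \cite{Hamme}, Long and Ramakrishna
\cite[Theorem~2]{LR} showed that, modulo $p^6$,
\begin{equation*}
\sum_{k=0}^{p-1}(6k+1)\frac{\left(\frac13\right)_k^6}{k!^6}\equiv
\begin{cases}
-p\,\Gamma_p\!\left(\frac13\right)^9,&\text{if $p\equiv1\pmod 6$,}\\[5pt]
-\frac{10}{27}p^4\,\Gamma_p\!\left(\frac13\right)^9,
&\text{if $p\equiv5\pmod 6$.}
\end{cases}
\end{equation*}
Liu \cite{Liu} found an analogue modulo $p^5$ with $-\frac13$ in place of
$\frac13$. Guo, Liu and Schlosser \cite{GLS} then obtained the two parametric
results below. The second, their main result, is the extension of the
Long--Ramakrishna supercongruence.

\begin{theorem}[{\cite[Theorem 1]{GLS}}]\label{thm:1}
Suppose that the integer $r\leqslant1$ is coprime to $10$, and that the prime
$p$ satisfies $5\mid 2p+r$ and $p\geqslant\frac{5-r}{2}$. Then
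\begin{equation}
\sum_{k=0}^{p-1}(10k+r)\frac{\left(\frac r5\right)_k^5}{k!^5}
\equiv0\pmod{p^4}.\label{eq:thm1}
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{GLS}}]\label{thm:2}
Suppose that the integer $r\leqslant1$ is not divisible by $3$, and that the
prime $p$ satisfies $3\mid p+r$ and $p\geqslant3-r$. Then
\begin{equation}
\sum_{k=0}^{p-1}(6k+r)\frac{\left(\frac r3\right)_k^6}{k!^6}
\equiv\frac{(-1)^{r+1}\,80rp^4\,\Gamma_p\!\left(1+\frac r3\right)^2}
{81\,\Gamma_p\!\left(1+\frac{2r}3\right)^3
\Gamma_p\!\left(1-\frac r3\right)^4}\,R\pmod{p^5},\label{eq:thm2}
\end{equation}
where
\begin{equation*}
R=\sum_{k=0}^{1-r}\frac{(r-1)_k\left(\frac r3\right)_k^3}
{k!\left(\frac{2r}3\right)_k^3}.
\end{equation*}
\end{theorem}

The proofs in \cite{GLS} perturb the parameters by multiples of $p$ involving
fourth or fifth roots of unity. Theorem~\ref{thm:1} then comes from Whipple's
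${}_7F_6$ transformation and the Karlsson--Minton summation.
Theorem~\ref{thm:2} comes from a six-parameter formula of Liu \cite{Liu}, which
combines Whipple's transformation with a ${}_4F_3$ transformation. Later work
also rests on transformation formulas. Wang \cite{Wang} proved that
\eqref{eq:thm2} holds modulo $p^6$ for $p>3$, as conjectured in \cite{GLS}, and
Xia and Wang \cite{XW} partly confirmed another conjecture from that paper.
For $q$-analogues of the Long--Ramakrishna supercongruence, see Wei \cite{Wei}.

The purpose of this note is to prove both theorems from first principles.
For Theorem~\ref{thm:2} we place the two sums in \eqref{eq:thm2} in two
sequences which obey the same recurrence modulo $p^5$, and are therefore
proportional. The ratio is read off at the first index where the leading
coefficient of the recurrence is divisible by $p$. Only the end terms of the
sums contribute there.

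We verify the recurrence by Zeilberger's creative telescoping \cite{PWZ}, with
certificates that are single products. Replacing one factor $(a)_k/k!$ by
$(a)_{k-j}/(k+j)!$ is a device from WZ proofs of supercongruences; see Zudilin
\cite{Zu}. The closest work in this direction is that of Valloud
\cite{Valloud}, who proves (D.2) modulo $p^4$ by the WZ method. For
Theorem~\ref{thm:1} we keep the idea of perturbing parameters, as in
\cite{LR,GLS}, but choose a perturbation whose sum is exactly zero. This
vanishing, which we prove directly, is a very-well-poised summation of
Karlsson--Minton type in the sense of Gasper \cite{Gasper}. Such summations,
and the reversal of the order of summation that we also use, were applied to
$q$-congruences by Guo and Schlosser \cite{GS1,GS2}.

We need only three standard facts. First, if $z_0,\dots,z_n$ are distinct and
$Q$ is a polynomial of degree less than $n$, then the coefficient of $z^n$ in
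Lagrange's interpolation formula for $Q(z)$ gives
\begin{equation}
\sum_{k=0}^n\frac{Q(z_k)}{\prod_{i\ne k}(z_k-z_i)}=0.\label{eq:lagrange}
\end{equation}
Next, for an odd prime $p$ and an integer $1\leqslant s\leqslant p$, Wilson's
theorem gives
\begin{equation}
(s-1)!\,(p-s)!\equiv(-1)^s\pmod p.\label{eq:wilson}
\end{equation}
Finally, the values of $\Gamma_p$ are $p$-adic units, and for $p$ and $s$ as
above (see \cite[Section 11.6]{Cohen}),
\begin{equation}
\Gamma_p(x)\equiv(-1)^s(s-1)!\pmod p\quad\text{if $x\equiv s\pmod p$.}
\label{eq:gamma}
\end{equation}
Throughout, $x\equiv y\pmod{p^e}$ means $x-y\in p^e\mathbb Z_p$. For $k>0$ we
put $(a)_{-k}=1/(a-k)_k$ and $1/(-k)!=0$.

Sections~\ref{sec:thm1} and \ref{sec:thm2} contain the two proofs and can be
read independently. Section~\ref{sec:disc} comments on the method.

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}
If $p=2$, then $r=1$ and the sum is $1+11/5^5=2^6\cdot49/5^5$. Let $p$ be odd.
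The hypotheses exclude $p=5$. Put
\begin{equation*}
a=\frac r5,\quad \varepsilon=\frac p5,\quad n=\frac{3p-r}5,\quad d=p-1-n,\quad
t_k=(2k+a)\frac{(a)_k^5}{k!^5}.
\end{equation*}
Then $n$ and $d$ are even non-negative integers, with $a+n=3\varepsilon$ and
$a+2\varepsilon=d+1$. Since $t_k\equiv0\pmod{p^5}$ for $n<k<p$, it suffices to
show that $t_0+\dots+t_n\equiv0\pmod{p^4}$.

Let $\psi(X)=X^3+6\varepsilon^2X$ and
\begin{equation}
\phi(X)=X(X-3\varepsilon)\,\psi(X+\varepsilon)
=X^5-20\varepsilon^3X^2-21\varepsilon^4X.\label{eq:phi}
\end{equation}
For $0\leqslant k\leqslant n$ we compare $t_k$ with
\begin{equation*}
T_k=(2k+a)\prod_{i=1}^k\frac{\phi(a+i-1)}{-\phi(-i)}
=(2k+a)\frac{(a)_k(-n)_k}{k!\,(1+a+n)_k}\cdot\frac{P(k)}{P(0)},
\end{equation*}
where $P(X)=\prod_{i=1}^d\psi(X+i-\varepsilon)$. As $\psi$ is odd and $d$ is
even, $P(-a-X)=P(X)$. Hence $P(X)=Q(X(X+a))$ for a polynomial $Q$ of degree
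$\frac{3d}2=n-\frac{3-r}2<n$. The nodes $z_k=k(k+a)$, $0\leqslant k\leqslant n$,
satisfy $z_k-z_i=(k-i)(k+i+a)$, so they are distinct and
\begin{equation*}
(2k+a)\frac{(a)_k(-n)_k}{k!\,(1+a+n)_k}
=\frac{(-1)^n\,n!\,(a)_{n+1}}{\prod_{i\ne k}(z_k-z_i)}.
\end{equation*}
Thus $T_0+\dots+T_n=0$ by \eqref{eq:lagrange}.

For $1\leqslant i\leqslant n$, both $i$ and $a+i-1\equiv-(n+1-i)\pmod p$ are
$p$-adic units. Expanding each $T_k$ by the right-hand side of \eqref{eq:phi},
we obtain
\begin{equation*}
\sum_{k=0}^nt_k\equiv20\varepsilon^3\sum_{k=0}^nt_k
\sum_{i=1}^k\left(\frac1{i^3}+\frac1{(a+i-1)^3}\right)\pmod{p^4}.
\end{equation*}
With $H_k=\sum_{i=1}^ki^{-3}$, the double sum is congruent modulo $p$ to
\begin{equation*}
\sum_{k=0}^n(-1)^k(2k-n)\binom nk^5(H_k+H_{n-k}-H_n).
\end{equation*}
Since $n$ is even, the summand changes sign under $k\mapsto n-k$. This sum is
therefore zero, and \eqref{eq:thm1} follows.\qed

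\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}
If $p=2$, then $r=1$, the left-hand side of \eqref{eq:thm2} is
$2^5\cdot23/3^6$, and the right-hand side is divisible by $2^8$. The hypotheses
exclude $p=3$, so let $p\geqslant5$. Put $a=\frac r3$, and define positive
integers $m,n,h$ by
\begin{equation}
m-a=\frac p3,\qquad n+a=\frac{2p}3,\qquad h+2a=\frac p3.\label{eq:mnh}
\end{equation}
Then $m+n=p$ and $m+h=n$. Moreover $h+r=m$, so that $0\leqslant1-r\leqslant h$.

The two sequences are
\begin{align*}
x_\ell&=\sum_{k=0}^n(2k+a)F_{\ell+r-1}(k),&&\text{where}\quad
F_j(k)=\frac{(a)_k^5\,(a)_{k-j}}{k!^5\,(k+j)!},\\
y_\ell&=\frac{(-1)^\ell\,\ell!}{(2a)_\ell^3}
\sum_{k=0}^\ell c_k\frac{(a)_{\ell-k}}{(\ell-k)!},&&\text{where}\quad
c_k=\frac{(a)_k^3}{k!\,(2a)_k^2}.
\end{align*}
We set $y_{-1}=0$. Both sums in \eqref{eq:thm2} occur at $\ell=1-r$:
\begin{equation}
\sum_{k=0}^{p-1}(6k+r)\frac{(a)_k^6}{k!^6}\equiv3x_{1-r}\pmod{p^5},
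\qquad R=(a)_{1-r}^2\,y_{1-r}.\label{eq:sides}
\end{equation}
The first relation holds because $p$ divides $(a)_k$ for $k>n$. The second
follows from $(a)_{1-r-k}=(-1)^k(a)_{1-r}/(2a)_k$ and its special case
$(2a)_{1-r}=(-1)^{1-r}(a)_{1-r}$.

\begin{lemma}\label{lem:rec}
Let $b_\ell=2\ell^3+(10a-2)\ell^2+(15a^2-5a+1)\ell+5a^3$. For
$\ell\geqslant0$ and $j=\ell+r$,
\begin{align}
(\ell+2a)^5x_{\ell+1}+b_\ell\,x_\ell+\ell\,x_{\ell-1}
&=-(n+a)^5(n+a-j)F_j(n),\label{eq:recx}\\
(\ell+2a)^5y_{\ell+1}+b_\ell\,y_\ell+\ell\,y_{\ell-1}&=0.\label{eq:recy}
\end{align}
\end{lemma}

\begin{proof}
Put $u=(k+j)(k+a-j)$ and $v=(k+j-1)(k+a-j+1)$, so that $F_{j-1}(k)=uF_j(k)$ and
$F_{j-2}(k)=uvF_j(k)$. We have
\begin{equation}
\frac{k^5(k+j)-(k+a)^5(k+a-j)}{2k+a}=(\ell+2a)^5+b_\ell\,u+\ell\,uv.
\label{eq:poly1}
\end{equation}
Indeed, with $z=k(k+a)$ the left-hand side is
$j(z^2+3a^2z+a^4)-a(3z^2+4a^2z+a^4)$, while $u=z-j(j-a)$ and
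$v=z-(j-1)(j-1-a)$. As $j=\ell+3a$, each side of \eqref{eq:poly1} equals
$\ell z^2+a^2(3\ell+5a)z$ plus a constant, and the two sides agree at $k=-j$.
Now multiply \eqref{eq:poly1} by $(2k+a)F_j(k)$. The left-hand side becomes
$A(k)-A(k+1)$ with $A(k)=k^5(k+j)F_j(k)$, and summing over
$0\leqslant k\leqslant n$ gives \eqref{eq:recx}.

Next, with $t=\ell+1-k$, we have
\begin{align}
&(1-a)\bigl[(k+a)^3t-k(k+2a-1)^2(t+a-2)\bigr]\notag\\
&\quad=(\ell+1)(\ell+2a)^2(t+a-1)(t+a-2)\notag\\
&\qquad-b_\ell\,t(t+a-2)+(\ell+2a-1)^3\,t(t-1).\label{eq:poly2}
\end{align}
Indeed, both products in the square brackets begin with
$-k^4+(\ell+1-3a)k^3$, so each side has degree at most $2$ in $k$. The sides
plainly agree at $t=0$ and $t=2-a$. They agree at $t=1$ because
\begin{equation*}
b_\ell=(\ell+a)^3+(1-a)\ell(\ell+2a-1)^2+a(\ell+1)(\ell+2a)^2.
\end{equation*}
Multiply \eqref{eq:poly2} by $c_k(a)_{t-2}/t!$. The left-hand side becomes
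$(1-a)(B(k+1)-B(k))$ with
$B(k)=k(k+2a-1)^2c_k(a)_{\ell-k}/(\ell+1-k)!$, so its sum over
$0\leqslant k\leqslant\ell+1$ is zero. The sum of the right-hand side is
$(-1)^{\ell+1}(2a)_\ell^3/\ell!$ times the left-hand side of \eqref{eq:recy}.
\end{proof}

For $0\leqslant\ell<h$, the number $\ell+2a$ is a $p$-adic unit. Also $j<m$, so
$F_j(n)\in\mathbb Z_p$ and the right-hand side of \eqref{eq:recx} is divisible
by $p^5$. Since $y_0=1$ and the third term of each recurrence vanishes at
$\ell=0$, induction gives
\begin{equation}
x_\ell\equiv x_0y_\ell\pmod{p^5}\qquad(0\leqslant\ell\leqslant h).
\label{eq:prop}
\end{equation}
To find $x_0$ we take one more step. For $\ell=h$ we have $j=m$, and
Lemma~\ref{lem:rec} together with \eqref{eq:mnh} and \eqref{eq:prop} yields
\begin{equation}
\left(\frac p3\right)^5y_{h+1}\,x_0\equiv
\frac{p^4}{3^5}\bigl(p\,x_{h+1}+32(a+h)\,pF_m(n)\bigr)\pmod{p^5}.
\label{eq:last}
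\end{equation}

We evaluate both sides, using $a\equiv m\equiv-n$ and $2a\equiv-h\pmod p$.
The only factor of $(2a)_{h+1}$ divisible by $p$ is the last one, $\frac p3$.
So only the term $k=h+1$ of $y_{h+1}$ contributes to
\begin{equation}
\left(\frac p3\right)^5y_{h+1}\equiv\frac{(-1)^{h+1}(a)_{h+1}^3}{(2a)_h^5}
\equiv-\frac{n!^3}{(m-1)!^3\,h!^5}\pmod p,\label{eq:yend}
\end{equation}
and this is a unit. In $x_{h+1}=\sum_{k=0}^n(2k+a)F_m(k)$, the terms with
$0<k<n$ lie in $\mathbb Z_p$. At the two ends we have, by \eqref{eq:mnh} and
\eqref{eq:wilson},
\begin{align*}
pF_m(0)&=\frac{p}{(a-m)_m\,m!}\equiv\frac{-3}{(m-1)!\,m!}\pmod p,\\
pF_m(n)&=\frac{(a)_n^5\,(a)_h}{n!^5\,(p-1)!}
\equiv\frac{(-1)^{n+1}(n-1)!}{(m-1)!}\equiv\frac{-1}{(m-1)!\,m!}\pmod p.
\end{align*}
Since $2n+a\equiv a+h\equiv-m\pmod p$, it follows that
\begin{equation}
p\,x_{h+1}+32(a+h)\,pF_m(n)\equiv\frac{-3+1+32}{(m-1)!^2}\pmod p.
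\label{eq:xend}
\end{equation}
Substituting \eqref{eq:yend} and \eqref{eq:xend} into \eqref{eq:last}, we find
\begin{equation*}
x_0\equiv-\frac{10p^4}{81}\cdot\frac{(m-1)!\,h!^5}{n!^3}\pmod{p^5}.
\end{equation*}
Now $R\in\mathbb Z_p$ because $1-r\leqslant h$, and
$(a)_{1-r}\equiv h!/(m-1)!\pmod p$. Hence \eqref{eq:sides} and \eqref{eq:prop}
give
\begin{equation}
\sum_{k=0}^{p-1}(6k+r)\frac{(a)_k^6}{k!^6}\equiv
-\frac{10p^4}{27}\left(\frac{(m-1)!\,h!}{n!}\right)^3R\pmod{p^5}.
\label{eq:factorial}
\end{equation}

It remains to write the constant in terms of $\Gamma_p$. By \eqref{eq:gamma},
and by \eqref{eq:wilson} with $s=m$ and with $s=2m=p-h$,
\begin{equation*}
\frac{\Gamma_p(1+a)^2}{\Gamma_p(1+2a)^3\,\Gamma_p(1-a)^4}
\equiv\frac{-m!^2}{(2m)!^3\,n!^4}
\equiv-\frac{(-1)^m}{8m}\left(\frac{(m-1)!\,h!}{n!}\right)^3\pmod p.
\end{equation*}
From $3m=p+r$ we get $r\equiv3m\pmod p$ and $(-1)^{r+1}=(-1)^m$. So the
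right-hand sides of \eqref{eq:thm2} and \eqref{eq:factorial} agree modulo
$p^5$, and the theorem is proved.\qed

\section{Discussion}\label{sec:disc}
The proof accounts for each part of \eqref{eq:thm2}. The sum $R$ comes from the
solution $y_\ell$ of the homogeneous recurrence. The power $p^4$ arises when
the leading coefficient $(p/3)^5$ meets terms with a single $p$ in the
denominator. The constant $\frac{10}{27}$ of Long and Ramakrishna is
$(-3+1+32)/3^4$, where the three summands come from the first term of
$x_{h+1}$, its last term, and the boundary term of the telescoping sum.

Three-term contiguous relations for balanced ${}_4F_3$ and very-well-poised
${}_7F_6$ series are classical in the theory of Wilson polynomials
\cite{Masson,Wilson}. Lemma~\ref{lem:rec} is a relation of this kind, with the
boundary term caused by truncation retained. Because it applies to the
truncated series itself, there is no need to perturb that series into a
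terminating one and then transform it.

The argument as given does not reach Wang's refinement of
Theorem~\ref{thm:2} modulo $p^6$ \cite{Wang}. At that precision the right-hand
side of \eqref{eq:recx} can no longer be discarded for $\ell<h$, and the inner
terms of $x_{h+1}$ also contribute.

\begin{thebibliography}{99}

\bibitem{Cohen} H.~Cohen, \emph{Number Theory, Vol.~II: Analytic and Modern
Tools}, Grad. Texts in Math. 240, Springer, New York, 2007.

\bibitem{Gasper} G.~Gasper, Elementary derivations of summation and
transformation formulas for $q$-series, Fields Inst. Commun. 14 (1997), 55--70.

\bibitem{GLS} V.~J.~W.~Guo, J.-C.~Liu and M.~J.~Schlosser, An extension of a
supercongruence of Long and Ramakrishna, arXiv:2012.13672.

\bibitem{GS1} V.~J.~W.~Guo and M.~J.~Schlosser, A family of
$q$-hypergeometric congruences modulo the fourth power of a cyclotomic
polynomial, arXiv:1909.10294.

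\bibitem{GS2} V.~J.~W.~Guo and M.~J.~Schlosser, Some $q$-supercongruences from
transformation formulas for basic hypergeometric series, Constr. Approx. 53
(2021), 155--200.

\bibitem{Liu} J.-C.~Liu, Supercongruences arising from transformations of
hypergeometric series, J. Math. Anal. Appl. 497 (2021), Art.~124915.

\bibitem{LR} L.~Long and R.~Ramakrishna, Some supercongruences occurring in
truncated hypergeometric series, Adv. Math. 290 (2016), 773--808.

\bibitem{Masson} D.~R.~Masson, Associated Wilson polynomials, Constr. Approx. 7
(1991), 521--534.

\bibitem{PWZ} M.~Petkov\v{s}ek, H.~S.~Wilf and D.~Zeilberger, \emph{$A=B$},
A K Peters, Wellesley, MA, 1996.

\bibitem{Valloud} A.~Valloud, Streamlined WZ method proofs of Van Hamme
supercongruences, arXiv:2508.00343.

\bibitem{Hamme} L.~Van Hamme, Some conjectures concerning partial sums of
generalized hypergeometric series, in: \emph{$p$-Adic Functional Analysis}
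(Nijmegen, 1996), Lecture Notes in Pure and Appl. Math. 192, Dekker, New York,
1997, 223--236.

\bibitem{Wang} C.~Wang, Supercongruences arising from a ${}_7F_6$
hypergeometric transformation formula, arXiv:2306.02635.

\bibitem{Wei} C.~Wei, $q$-Supercongruences from Jackson's ${}_8\phi_7$
summation and Watson's ${}_8\phi_7$ transformation, arXiv:2104.07025.

\bibitem{Wilson} J.~A.~Wilson, Some hypergeometric orthogonal polynomials,
SIAM J. Math. Anal. 11 (1980), 690--701.

\bibitem{XW} W.~Xia and C.~Wang, Two supercongruences involving truncated
hypergeometric series, arXiv:2307.10000.

\bibitem{Zu} W.~Zudilin, Ramanujan-type supercongruences, J. Number Theory 129
(2009), 1848--1857.

\end{thebibliography}

\end{document}
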